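# Entropy-Optimal Onion Decomposition of Imprecise Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löffler and Mulzer showed how to preprocess $n$ disjoint unit disks so that, given one point from each disk, the convex layers can be computed in $O(n\log k)$ time, where $k$ is the number of layers. We improve both the running time and the class of regions. If the layers have sizes $h_1,\dots,h_k$, we compute them in $O\big(\sum_i h_i\log(2n/h_i)\big)$ expected time. The regions may be disjoint disks of arbitrary radii, or disjoint polygons of arbitrary shape and total complexity $O(n)$. Preprocessing still takes $O(n\log n)$ time and linear space. The query time is optimal for every sequence of layer sizes, even for unit disks. We also give a deterministic query time of $O\big(\sum_i h_i\log 2i\big)$, and we handle overlapping disks of ply $\Delta$ at an additional query cost of $O(n\log\Delta)$.

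## 1. Introduction

Let $P$ be a set of $n$ points in the plane. Its first layer $L_1$ is the vertex set of its convex hull, and $L_i$ is the first layer of $P\setminus(L_1\cup\dots\cup L_{i-1})$. The *onion* of $P$ is the list of nonempty layers $L_1,\dots,L_k$, each in cyclic order. Put $h_i=|L_i|$.

In the preprocessing model, a family $\mathcal R$ of $n$ regions is known in advance. A query is a *sample* $P$, consisting of one point from each region, labelled by its region.

We assume that $P$ has distinct $x$-coordinates and no three collinear points. We use the real RAM with the usual operations on $O(\log n)$-bit integers. Logarithms are binary. Randomized algorithms are always correct, and expectations are over their own random choices.

### 1.1 Previous results

Without preprocessing, Chazelle [9] computes the onion in $O(n\log n)$ time. Nielsen [21] computes the first $t$ layers in $O(n\log m)$ time, where $m=h_1+\dots+h_t$.

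For points sorted by $x$, the deletion-only hull structure of Brodal and Jacob [5] gives the first $t$ layers in $O(n+m\log n\log\log n)$ time. Van der Hoog, Rotenberg, Spalding-Jamieson and Wulf [15] recently showed that the whole onion needs $\Omega(n\log n)$ time in the worst case, even when the points are presorted along both axes.

To our knowledge, the best result for onions in the preprocessing model is that of Löffler and Mulzer [18]. For **disjoint unit disks** they obtain $O(n\log n)$ preprocessing time, $O(n)$ space and $O(n\log 2k)$ query time. They show that this is optimal as a function of $n$ and $k$. They leave overlapping disks, disks of different sizes and fat regions open.

For more general regions, one can quickly reconstruct a triangulation [7, 17]. Repeating the linear-time triangulation splitting of [17] then gives the onion in $O(nk)$ time. The recent work on imprecise hulls [4, 19] and the entropy-sensitive hull algorithms [1, 12] concern the first layer only.

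### 1.2 New results

Define
$$
\Phi=\sum_{i=1}^k h_i\log\frac{2n}{h_i},\qquad \Psi=\sum_{i=1}^k h_i\log 2i .
$$
Thus $\Phi=n(1+H)$, where $H$ is the entropy of the distribution $(h_i/n)_i$. Gibbs' inequality with weights $1/(2i^2)$ gives
$$
\Phi\le 2\Psi\le 2n\log 2k .
$$
The gap can be a factor of $\Theta(\log n)$. If $\lfloor n/\log n\rfloor$ layers are triangles and one further layer holds all the other points, then $\Phi=O(n)$, whereas $n\log k=\Theta(n\log n)$.

**Theorem 1 (main theorem).** Let $\mathcal R$ be either

- $n$ pairwise disjoint disks of arbitrary radii, in which case put $N=n$, or
- $n$ pairwise disjoint closed polygonal regions with $N$ vertices in total (holes and segments are allowed).

In $O(N\log N)$ deterministic time we can build a structure of size $O(N)$ from which the onion of any sample can be computed

1. in $O(N+\Phi)$ expected time, or
2. in $O(N+\Psi)$ deterministic time.

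If $\mathcal R$ is given as a union of $\chi$ such families of total size $N$, which may overlap one another arbitrarily, the same holds with an additional query cost of $O(n\log\chi)$.

**Theorem 2 (optimality for all layer sizes).** For each $n$ there is a family of $n$ disjoint unit disks with the following property. Let $h_1,\dots,h_k$ be any positive integers with sum $n$ and $h_i\ge3$ for $i<k$. Every deterministic or randomized algorithm in the bounded-degree decision tree model needs $\Omega(\Phi)$ expected time, including output, on some sample with exactly these layer sizes.

Theorem 1 follows from two results that do not involve imprecision. The first sorts the sample, and the second peels it.

**Theorem 3 (sorting).** Suppose we are given a triangulation of a convex polygon with $N$ triangles. Suppose each point of $P$ is assigned to a closed triangle containing it, with at most three points per triangle. Then $P$ can be sorted by $x$-coordinate in deterministic time
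$$
O\Big(N+\sum_i |C_i|\log\frac{2n}{|C_i|}\Big),
$$
where $C_1,C_2,\dots$ is any partition of $P$ into sets in convex position. The algorithm does not know the partition.

**Theorem 4 (peeling).** Let $P$ be sorted by $x$-coordinate.

1. A randomized algorithm outputs the layers in order and, for every $t$, finishes the first $t$ layers in expected time
$$O\Big(n+\sum_{i\le t}h_i\log\frac{2n}{h_i}\Big).$$
2. A deterministic algorithm computes the onion in $O(\Psi)$ time.

The randomized algorithm uses $O(n\log\log n)$ working memory during a query. We do not know whether $O(\Phi)$ can be achieved deterministically.

## 2. Tools

We use three published results.

**Dynamic hulls** (Brodal and Jacob [6]). A planar set of at most $s$ points can be maintained in linear space under insertions and deletions in $O(\log s)$ amortized time. Extreme-point, tangent and hull-neighbour queries take $O(\log s)$ time. The stored points need not be in general position.

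**Separator decompositions** (Goodrich [13]). A recursive separator decomposition of a planar graph can be built in linear time. A node with $m$ vertices has a separator of $O(\sqrt m)$ vertices. Its other vertices form two children with no edges between them, each of size at most $\alpha m$, for a constant $\alpha<1$. Leaves have constant size, and we regard a whole leaf as its own separator.

**Level-linked $(2,4)$-trees** (Huddleston and Mehlhorn [16]). These store a sorted list in their leaves and link each node to its neighbours of the same height. Insertion at a known position takes $O(1)$ amortized time.

Throughout, we use the scales
$$
b_j=2^{4^j}\quad(j\ge0),\qquad\text{so that } b_{j+1}=b_j^4 .
$$

**Lemma 5.** For fixed $\varepsilon>0$ and $1\le h\le m$,
$$
\sum_{j\ge0}\min\{h,\;m\,b_j^{-\varepsilon}\}\,\log b_j=O\Big(h\log\frac{2m}{h}\Big).
$$

*Proof.* Since $\log b_j$ grows geometrically, the terms with $b_j\le(m/h)^{2/\varepsilon}$ sum to $O(h\log(m/h))$. For the other terms, $mb_j^{-\varepsilon}\le hb_j^{-\varepsilon/2}$, and $\sum_j b_j^{-\varepsilon/2}\log b_j=O(1)$. ∎

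## 3. Sorting from a triangulation

We order the triangles so that a convex curve rarely jumps far in this order. We then apply an insertion sort that exploits this locality.

### 3.1 An adaptive insertion sort

The next lemma is an insertion-only variant of the unified dictionary of Bădoiu, Cole, Demaine and Iacono [3]. We prove it in the form we need.

Suppose $n$ distinct keys carry distinct integer *stamps* in $[0,M)$ and arrive in order of stamp. Each key also has an unknown *rank* in $[0,n)$, its position in sorted order. The *$j$-window* of a key is $\lfloor \mathrm{stamp}/b_j\rfloor$. Its *$j$-cell* is the pair
$$
\big(\lfloor \mathrm{stamp}/b_j\rfloor,\ \lfloor \mathrm{rank}/b_j\rfloor\big).
$$
Let $G_j$ be the number of nonempty $j$-cells, and let $j^*$ be the least index with $b_{j^*}\ge M$.

**Lemma 6.** The keys can be sorted in $O\big(n+\sum_{j<j^*}G_j\log b_j\big)$ time.

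*Proof.* Keep the keys seen so far in a level-linked $(2,4)$-tree. A *$t$-search* for $x$ from a leaf $y$ searches below the height-$t$ ancestor of $y$ and below that ancestor's two neighbours. If the tree has height at most $t$, it searches the whole tree. It takes $O(t)$ time, and it *succeeds* if it finds the predecessor or successor of $x$.

A subtree of height $t$ has between $2^t$ and $4^t$ leaves. Hence:

- (a) the search succeeds if fewer than $2^t$ stored keys lie between $x$ and $y$;
- (b) if it succeeds, at most $2\cdot4^t$ stored keys lie between $x$ and $y$.

For each $j\le j^*$, keep a balanced search tree $F_j$ on some of the keys of the current $j$-window, with pointers to their leaves. Reset $F_j$ when it is first accessed in a new window. The first key is put in every $F_j$.

For each later key $x$, do the following for $j=0,1,\dots$. Find the two neighbours of $x$ in $F_j$, insert $x$ into $F_j$, and run a $(4\log b_j)$-search from each neighbour that exists. As soon as a search from some $y$ succeeds, insert $x$ into the main tree and stop. We say that $x$ was *placed at level $j$ from $y$*. The work at level $j$ is $O(\log b_j)$.

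We claim that if an earlier key $y$ lies in the $j$-cell of $x$, then $x$ is placed at level at most $j$. Suppose $x$ reaches level $j$, and write $b=b_j$. Fewer than $b$ keys lie between $x$ and $y$. If $j=0$, then $y\in F_0$, and (a) applies to the neighbour of $x$ on the side of $y$.

Let $j\ge1$. If $y\notin F_j$, then $y$ was placed at a level $j'<j$ from an earlier key $y'$ of the same $j'$-window, and hence of the same $j$-window. By (b), at most $2b_{j'}^8\le2b^2$ keys lay between $y$ and $y'$ at that time. Fewer than $b$ keys have arrived since.

Repeating this step fewer than $b$ times, we reach a key $z\in F_j$. Since $b\ge16$, the number of stored keys between $x$ and $z$ is less than
$$
b+b(2b^2+b+1)\le b^4 .
$$
The neighbour of $x$ in $F_j$ on the side of $z$ is no farther away than $z$, so (a) proves the claim.

All keys share one $j^*$-cell, so every key is placed. By the claim, at most $G_j$ keys reach level $j+1$. Each spends $O(\log b_{j+1})=O(\log b_j)$ time there. ∎

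### 3.2 Ordering the triangles

**Lemma 7.** The triangles of a plane triangulation can be numbered $0,\dots,N-1$ in $O(N)$ time so that the following holds for every integer $s\ge1$. Only $O(N/s^{1/3})$ edges lie between triangles $u,v$ with $\lfloor u/s\rfloor\ne\lfloor v/s\rfloor$.

*Proof.* Take a separator decomposition of the dual graph, which is planar and has maximum degree three. At each node, number the two children recursively and then the separator. Every node receives an interval of numbers.

Let $t\ge1$. A dual edge $uv$ with $|u-v|>t$ touches the separator of the deepest node containing both its ends, and that node has size greater than $t$. For each integer $a\ge0$, the nodes with size in $(t\alpha^{-a},t\alpha^{-a-1}]$ are pairwise disjoint. Their separators therefore have total size $O(N\alpha^{a/2}/\sqrt t)$. Summing over $a$ shows that $O(N/\sqrt t)$ edges have $|u-v|>t$.

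Among the remaining edges, $O(t)$ straddle any given multiple of $s$, so $O(tN/s)$ straddle some multiple. Take $t=s^{2/3}$. ∎

### 3.3 Proof of Theorem 3

Number the triangles by Lemma 7. Give the points assigned to triangle $u$ distinct stamps in $\{4u,\dots,4u+3\}$. Apply Lemma 6 to the $x$-coordinates, with $M=4N$.

Let $C\subseteq P$ be in convex position, and let $j<j^*$. We claim that $C$ meets $O(N/b_j^{1/3})$ of the $j$-cells. This is clear if $j=0$ or $|C|\le2$, because $n\le3N$ and $b_j<4N$. Otherwise, consider the consecutive pairs in the cyclic order of $C$.

For the analysis only, move each point of $C$ slightly into the interior of its assigned triangle. For a sufficiently small generic move, the points still form a convex polygon in the same cyclic order. Its boundary avoids the vertices of the triangulation and crosses each edge at most twice.

If two consecutive points have different $j$-windows, the side joining them crosses an edge counted by Lemma 7 for $s=b_j/4$. So there are $O(N/b_j^{1/3})$ such pairs.

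The original polygon consists of two $x$-monotone chains. Hence $\lfloor\mathrm{rank}/b_j\rfloor$ changes at most $2n/b_j$ times around it. Thus $C$ meets $1+O(N/b_j^{1/3})=O(N/b_j^{1/3})$ cells, as claimed.

It follows that $G_j=O\big(\sum_i\min\{|C_i|,\,3Nb_j^{-1/3}\}\big)$. By Lemmas 5 and 6, the time is
$$
O\Big(N+\sum_i|C_i|\log\frac{6N}{|C_i|}\Big).
$$
The theorem follows because $n\log(3N/n)=O(N)$. ∎

## 4. Peeling a sorted set

A dynamic hull on all of $P$ would spend $\Theta(\log n)$ time on each point. We can afford only $O(\log(2n/h_i))$ for a point of $L_i$, and we do not know its layer in advance.

We therefore keep one family of dynamic hulls for each scale $b_j$. At each scale, the input points are initially hidden behind a few auxiliary points, called *guards*. A guard is discarded when it obstructs a query, and an input point enters the hulls of that scale only when it is no longer hidden. The key fact, Lemma 11, is that few surviving points are exposed at a large scale at any one time.

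We describe how to find the upper hull of the surviving points. A second copy of the structure, on the reflected set, finds the lower hull. In *round* $i$, the two copies produce $L_i$, which is then deleted from both. A point is *live* until it is deleted. We also keep the live points in a sorted linked list. We may assume $n>16$.

### 4.1 Guards

The following lemma combines the $\varepsilon$-net argument [14] with the idea behind the test-set lemma for partition trees [20].

**Lemma 8.** Let $B$ be an array of at most $b$ points, $b\ge2$, with known bounding box. In $O(b^{1/8}\log b)$ time we can construct a random set $V_B$ of $O(b^{1/8})$ points in the box, including its corners, with the following property. There is a random variable $\lambda_B$ with
$$
\mathbb E\lambda_B=O(b^{31/32}\log b)
$$
such that, for every intersection $Q$ of at most three closed halfplanes, at most $3\lambda_B$ points of $B\cap Q$ lie outside $\operatorname{conv}(V_B\cap Q)$.

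*Proof.* Draw $r=\lceil b^{1/32}\rceil$ independent uniform points of $B$. Add three fixed noncollinear points of the plane to obtain a set $R$. The *test lines* are the lines through two distinct points of $R$, together with the horizontal and vertical lines bounding the box. Let $V_B$ consist of the crossings of test lines that lie in the box. There are $O(r^4)$ of them.

A *wedge* is the intersection of a closed halfplane and an open halfplane. Let $\lambda_B$ be three times the largest number of points of $B$ in a wedge that contains no drawn point. Wedges cut out $O(b^4)$ subsets of $B$. A fixed subset of size greater than $5(b/r)\ln b$ is missed with probability at most $b^{-5}$. Since $\lambda_B\le3b$, a union bound gives $\mathbb E\lambda_B=O((b/r)\log b)$.

Consider a closed halfplane $\eta=\{g\le0\}$, with $g$ affine. Let $\Gamma$ be the cone of affine functions that are nonpositive on $R\cap\eta$ and nonnegative on $R\setminus\eta$. This is a polyhedral cone in a three-dimensional space. It is pointed, because $R$ contains three noncollinear points.

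By Carathéodory's theorem, $g$ is a sum of at most three nonzero functions $g_t$ on extreme rays of $\Gamma$. Each $g_t$ vanishes at two distinct points of $R$, so its zero set is a test line. Put
$$
\eta^-=\bigcap_t\{g_t\le0\}\subseteq\eta .
$$
The set $\eta\setminus\eta^-$ is the union of the wedges $\eta\cap\{g_t>0\}$, none of which meets $R$. It therefore contains at most $\lambda_B$ points of $B$.

Now replace each halfplane $\eta$ defining $Q$ by $\eta^-$, and intersect with the box. The result is a bounded convex polygon $Q^-\subseteq Q$, possibly degenerate or empty, whose vertices belong to $V_B$. Hence $Q^-\subseteq\operatorname{conv}(V_B\cap Q)$. It contains all but at most $3\lambda_B$ points of $B\cap Q$. ∎

The guarantee holds for all $Q$ simultaneously. We may therefore apply it to regions that depend on the random choices.

### 4.2 The structure

Let $J$ be the least index with $b_J^{16}\ge n$. Then $b_j^4<n$ for all $j\le J$. For each *level* $j=0,\dots,J$, cut the sorted array into consecutive *blocks* of $b_j$ points, and also into consecutive *groups* of $b_j^{64}$ points. The last block and the last group may be shorter. These partitions never change.

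Each level-$j$ group is a union of level-$j$ blocks. For $j<J$, a level-$j$ block $B$ lies in a unique level-$(j+1)$ block, its *parent* $B^+$. A level-$j$ block has at most $b_j^{3/4}$ children. The *strip* of a block or group is the smallest closed vertical strip containing it.

For every level-$j$ block $B$, construct its guards $V_B$ by Lemma 8 with $b=b_j$. Let $K_B$ be the convex hull of the guards of $B$ that have not been discarded. Initially $K_B$ is the bounding box of $B$, and it only shrinks. We maintain
$$
K_B\subseteq K_{B^+}. \tag{1}
$$

A live point is *exposed at level $j$* if it lies outside $K_B$, where $B$ is its level-$j$ block. By (1), it is then exposed at all lower levels. It stays exposed until it is deleted.

We keep the following sets in dynamic hull structures.

- For each level-$j$ block $B$, the set $W_B$ consists of its live points that are exposed at all levels below $j$ but not at level $j$.
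- For each level-$j$ group $X$, the set $A_X$ consists of its live points exposed at level $j$, together with the remaining guards of its level-$j$ blocks.

The guards and the input points of $A_X$ are stored in separate structures, so coincidences between them cause no difficulty. Initially each input point lies in $W_B$ for its level-$0$ block. By definition,
$$
\text{every live point of } X \text{ lies in } \operatorname{conv}A_X. \tag{2}
$$

For a guard $v$ of a level-$j$ block $B$ in the level-$j$ group $X$, the procedure **Discard**$(v)$ has three steps.

1. Remove $v$ from $A_X$ and recompute $K_B$.
2. Call **Discard** on every remaining guard of a child of $B$ that lies outside $K_B$.
3. Remove from $W_B$ all points outside $K_B$. Insert each into $A_X$ and, if $j<J$, into $W_{B^+}$.

Step 2 restores (1). After it, every point newly exposed at level $j$ is exposed at all lower levels, and so lies in $W_B$. Step 3 then restores the stored sets.

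To perform step 3, write $K_B$ as an intersection of $O(|V_B|)$ closed halfplanes. This is possible even if $K_B$ is degenerate or empty. For each halfplane, extract the points outside it by repeated extreme-point queries.

**Lemma 9.** Initialization, all calls to **Discard**, and all deletions of input points take $O(n)$ time in total, plus $O(\log b_j)$ for each pair $(p,j)$ such that $p$ becomes exposed at level $j$.

*Proof.* Bounding boxes are computed bottom-up in $O(n)$ time. An exposure at level $j$ accounts for a constant number of operations on structures of size $b_j^{O(1)}$, including the eventual deletions of that point.

Now exclude those operations and the recursive calls, and write $b=b_j$. A level-$j$ call to **Discard** recomputes $K_B$, makes $O(b^{1/8})$ queries, and tests $O(b^{3/4}\cdot b^{1/32})$ child guards against $K_B$. This takes $O(b^{25/32}\log b)$ time.

There are $O(b^{1/8})$ calls per block. Including initialization, a block therefore costs $O(b^{29/32}\log b)$. There are at most $2n/b$ blocks at level $j$, and $\sum_j nb_j^{-3/32}\log b_j=O(n)$. ∎

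### 4.3 Probes and bridges

A *probe* of a group $X$ specifies either a slope or a point $q$ strictly to the right of the strip of $X$. Its *answer line* has that slope, or passes through $q$, and supports the live points of $X$ from above. The probe returns this line and a live point of $X$ on it.

To perform a probe, ask the corresponding extreme-point or tangent query in $A_X$. If the result is a guard, discard it and repeat. If the result is an input point, return it; this is correct by (2). If $A_X$ is empty, report that $X$ has no live points.

Apart from work that can be charged to **Discard**, a level-$j$ probe takes $O(\log b_j)$ time. We say that a guard is discarded *directly* if a probe discards it in this way, rather than step 2 of a call at its parent block. If a probe has an answer, then
$$
\text{every guard it discards directly lies on or above its answer line.} \tag{3}
$$
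Indeed, when a guard $v$ is returned, the supporting line through $v$ has all live points of $X$ on or below it, by (2). This line and the answer line are parallel or meet at $q$. So it lies on or above the answer line throughout the strip of $X$.

The *bridge* of two groups with live points is the upper common tangent of their live points.

**Lemma 10.** The bridge of two groups of size at most $S$ can be found with $O(\sqrt S)$ probes in expectation.

*Proof.* Let $X$ lie to the left of $Y$. For a live point $q\in Y$, let $\sigma(q)$ be the slope of the answer line when $X$ is probed with $q$. A live point $q'\in Y$ lies strictly above that line exactly when $\sigma(q')>\sigma(q)$. Thus the right endpoint of the bridge maximizes $\sigma$.

Obtain one live point of $Y$ by a probe. Draw $\lceil\sqrt S\rceil$ further points of $Y$ independently and uniformly, using fresh randomness, and ignore those already deleted. Evaluate $\sigma$ on these candidates, and let $q$ be the best.

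Now probe $Y$ with slope $\sigma(q)$. If the returned point is strictly above the tangent through $q$, replace $q$ by that point and repeat. Otherwise the tangent is the bridge.

Each replacement increases $\sigma$. The probability that at least $m$ live points are better than the best candidate is at most $(1-m/S)^{\sqrt S}\le e^{-m/\sqrt S}$. Summing over $m\ge1$, the expected number of replacements is at most $\sqrt S$. ∎

### 4.4 Computing one layer

In each round we make *attempts* at levels $J,J-1,\dots,0$, stopping at the first success. An attempt at level $j$ has two steps.

**Coarse step.** Skip this step if level $j$ has only one group. Otherwise, probe each group once to find those with live points. Then find all upper-hull edges that join different groups, by Graham's scan applied to the groups. That is, process the groups from left to right, and pop the top of the stack while its bridge to the new group is steeper than its bridge to its predecessor.

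This uses $O(n/b_j^{64})$ bridges. By Lemma 10, it uses $O(n/b_j^{32})$ probes in expectation. We call these probes *coarse*.

**Fine step.** The upper-hull vertices known so far are the leftmost and rightmost live points and the endpoints of the edges just found. Two consecutive known vertices are either joined by one of those edges or lie in the same group.

Take consecutive known vertices $p,p'$ in one group $X$ that are not yet known to form an edge. Probe $X$ with the slope of $pp'$. The result either certifies that $pp'$ is an edge or gives a new vertex between $p$ and $p'$. Repeat until the upper hull is complete. If $j\ge1$, **abort** as soon as more than $n/b_j^4$ vertices are known.

We call these probes *fine*. Live points with abscissa between those of $p$ and $p'$ belong to $X$, and all other live points lie on or below the line $pp'$. Therefore
$$
\text{the answer line of a fine probe has all live points of } P \text{ on or below it.} \tag{4}
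$$

Guards discarded during an aborted attempt stay discarded. Level $0$ never aborts, so each round computes the correct upper hull.

In round $i$, an attempt at level $j$ makes $O(\min\{h_i,n/b_j^4\})$ fine probes. For $j=0$ this holds because $b_0$ is constant. Moreover,
$$
\text{round } i \text{ attempts level } j \text{ only if } h_i\ge n/b_j^{16}. \tag{5}
$$
For $j=J$, this follows from the choice of $J$. For $j<J$, the attempt at level $j+1$ must have aborted.

By (5), the coarse steps of round $i$ take expected time $O\big(\sum_j h_ib_j^{-16}\log b_j\big)=O(h_i)$. Lemma 5 bounds the fine steps. Thus, apart from the work counted in Lemma 9, round $i$ takes expected time
$$
O\big(h_i\log(2n/h_i)\big). \tag{6}
$$

### 4.5 Few live points are exposed

**Lemma 11.** Fix a round $i$, and consider the moment just before $L_i$ is deleted. Let $Z_j$ be the set of live points exposed at level $j$ at that moment. Then
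$$
\mathbb E|Z_j|=O\big(nb_j^{-1/33}\big),
$$
with a constant independent of $P$, $i$ and $j$.

*Proof.* Put $Z_{J+1}=\emptyset$. Fix $j$ and write $b=b_j$. It suffices to prove
$$
\mathbb E|Z_j\setminus Z_{j+1}|=O\big(nb^{-1/32}\log b\big), \tag{7}
$$
since summing (7) over the levels $j,\dots,J$ gives the lemma. Below, blocks and groups are of level $j$ unless stated otherwise, and we consider only probes made before the stated moment.

*Step 1: few probes are special.* Call a round *small* if its layer has at most $n/b^2$ points. Call a level-$j$ probe *special* if it is coarse or belongs to a round that is not small.

By (5), at most $b^{16}$ rounds attempt level $j$. They make $O(n/b^{16})$ coarse probes in expectation. Fewer than $b^2$ rounds are not small, and each makes $O(n/b^4)$ fine probes at level $j$. Hence the number $s$ of special probes satisfies
$$
\mathbb E s=O(n/b^2).
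$$

*Step 2: a curve with few breakpoints separates the live points from the directly discarded guards.* Let $i'\le i$ be the last small round. Let $u$ be the function whose graph is the upper hull of $L_{i'}$, with value $-\infty$ outside its $x$-range. If there is no small round, put $u\equiv+\infty$.

For each group $X$ that still has a live point, let $\varphi_X$ be the pointwise minimum of $u$ and the answer lines of the special probes of $X$. Then:

- (i) every live point of $X$ lies on or below the graph of $\varphi_X$;
- (ii) every guard discarded directly by a probe of $X$ lies on or above that graph.

Statement (i) holds because the live set only shrinks. For a special probe, (ii) follows from (3). Any other probe is a fine probe in a round no later than $i'$. By (4), its answer line lies on or above $u$, and (3) again gives (ii).

A *breakpoint* of $\varphi_X$ is an abscissa where it changes slope or jumps to $-\infty$. Taking the minimum of a concave function and a line creates at most two breakpoints. The strips of the groups are disjoint. So the number of breakpoints of $\varphi_X$ in the strip of $X$, summed over all $X$, is at most $n/b^2+2s$.

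*Step 3: few blocks are bad.* Call a block $B\subseteq X$ with a live point *bad* if its strip contains a breakpoint of $\varphi_X$ or, when $j<J$, a vertex of $K_{B^+}$.

For $j<J$, level $j+1$ has $O((n/b^4)\,b^{1/2})$ guards in total. Since the strips of the blocks are disjoint, the expected number of bad blocks is $O(n/b^2)$. They contain $O(n/b)$ points in expectation.

*Step 4: every other block contributes few points.* Let $B\subseteq X$ be a block that is not bad and contains a point of $Z_j\setminus Z_{j+1}$. We choose at most three closed halfplanes.

By (i), $\varphi_X$ is linear or identically $+\infty$ on the strip of $B$. If it is linear, lower its line slightly and take the closed halfplane below the lowered line. For a small enough shift, this halfplane contains every live point of $B$, except for at most two points on the original line.

If $j<J$, then $K_{B^+}$ meets the strip of $B$ and has no vertex in it. Within this strip, $K_{B^+}$ therefore coincides with an intersection of two closed halfplanes. Take these as well.

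Let $Q$ be the intersection of the chosen halfplanes. It contains all but at most two points of $B\cap(Z_j\setminus Z_{j+1})$.

A guard in $V_B\cap Q$ lies strictly below $\varphi_X$, so by (ii) it was not discarded directly. If $j<J$, it also lies in the current $K_{B^+}$, and hence in every earlier version of $K_{B^+}$. So it was not discarded by the parent either. Therefore
$$
\operatorname{conv}(V_B\cap Q)\subseteq K_B .
$$
Points of $B\cap Z_j$ lie outside $K_B$. By Lemma 8,
$$
|B\cap(Z_j\setminus Z_{j+1})|\le3\lambda_B+2 .
$$

Summing the right-hand side over all blocks and adding the points of bad blocks gives
$$
\mathbb E|Z_j\setminus Z_{j+1}|\le O(n/b)+\frac{2n}{b}\cdot O(b^{31/32}\log b).
$$
This is (7). ∎

### 4.6 Proof of Theorem 4

**Part 1.** By (6) and Lemma 9, it remains to bound the cost of the exposures up to the end of round $t$.

A point of $L_i$ that is ever exposed at level $j$ is still exposed just before $L_i$ is deleted. By Lemma 11, the expected number of such points is $O(\min\{h_i,nb_j^{-1/33}\})$. By Lemma 5, the expected cost of all exposures of points of $L_i$ is
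$$
O\Big(\sum_j\min\{h_i,nb_j^{-1/33}\}\log b_j\Big)=O\Big(h_i\log\frac{2n}{h_i}\Big).
$$
For the points that survive round $t$, apply Lemma 11 to round $t$. Their exposures cost $O\big(\sum_j nb_j^{-1/33}\log b_j\big)=O(n)$ in expectation. Summing these bounds proves part 1.

**Part 2.** We use growing group sizes, as in Chan's hull algorithm [8] and in [18]. Phase $j$ consists of the rounds $i$ with $b_{j-1}<i\le b_j$, where $b_{-1}=0$.

At the start of phase $j$, cut the $n_j$ live points into consecutive groups of $b_j^2$ points. Store each group in a dynamic hull, and keep its upper and lower hulls explicitly in balanced trees. A hull vertex remains a hull vertex until it is deleted. So each point enters each tree at most once, and it is found with $O(1)$ queries. All this maintenance costs $O(n_j\log b_j)$ during the phase.

The bridge of two vertically separated hulls stored in this way takes $O(\log b_j)$ time [22]. Graham's scan over the groups therefore finds $L_i$ in $O\big((n_j/b_j^2+h_i)\log b_j\big)$ time. The phase has at most $b_j$ rounds, so it costs $O(n_j\log b_j)$ in total.

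A point of $L_i$ takes part in phase $j$ only if $b_{j-1}<i$. It is thus charged $O(\log 2i)$ over all phases, and the total time is $O(\Psi)$. ∎

## 5. Preprocessing the regions

**Proof of Theorem 1.** We build a triangulation of a bounding box with $O(N)$ triangles. Each region receives a list of triangles that covers it, and each triangle appears in at most three lists.

*Disks.* Compute the power diagram in $O(n\log n)$ time [2]. Its cells are convex and have total complexity $O(n)$. A point of one disk has nonpositive power with respect to that disk and positive power with respect to all others. So each disk lies in its own cell. Clip the cells to the box, triangulate them, and give each disk the triangles of its cell.

*Polygonal regions.* In $O(N\log N)$ time, triangulate the box so that all vertices and edges of the regions appear. Each region is then a union of vertices, edges and triangles. Any triangle that meets a region therefore has a vertex in it. List each triangle with the at most three regions that contain its vertices.

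Given a sample, scan each list to find a triangle containing the corresponding point. This takes $O(N)$ time in total and assigns at most three points to each triangle.

The layers partition $P$ into sets in convex position. So Theorem 3 sorts $P$ in $O(N+\Phi)$ deterministic time, and Theorem 4 then computes the onion. Since $\Phi\le2\Psi$, both bounds follow.

For $\chi$ families, preprocess and sort each family separately, and merge the sorted lists in $O(n\log\chi)$ time. Suppose family $f$ contributes $n_f$ points, of which $h_{if}$ lie in $L_i$. Conditioning does not increase entropy, so
$$
\sum_f\sum_i h_{if}\log\frac{2n_f}{h_{if}}\le\Phi .
$$
The separate sorts therefore take $O(N+\Phi)$ time in total. ∎

The *ply* of a family is the largest number of its regions that share a point.

**Corollary 12 (overlapping disks).** A family of $n$ disks of arbitrary radii and ply $\Delta$ can be preprocessed in $O(n^2)$ time into a structure of size $O(n)$. The query time is $O(\Phi+n\log\Delta)$ in expectation, or $O(\Psi+n\log\Delta)$ deterministically.

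*Proof.* Process the disks by decreasing radius. If an earlier disk meets the current disk, of radius $\rho$, then it contains a disk of radius $\rho$ lying within distance $3\rho$ of the current centre. By area, fewer than $9\Delta$ earlier disks do so. Greedy colouring thus splits the family into at most $9\Delta$ disjoint families. Apply Theorem 1. ∎

**Corollary 13 (triangulations and polygons).** Given any triangulation of $P$, or any simple polygon with vertex set $P$, the onion can be computed in $O(\Phi)$ expected time or $O(\Psi)$ deterministic time.

*Proof.* For a triangulation, assign each point to an incident triangle and apply Theorems 3 and 4. For a simple polygon, first compute its convex hull in linear time. Then triangulate its interior and its pockets in linear time [10]. ∎

Consequently, any preprocessing scheme that reconstructs a triangulation in time $T$ also reconstructs the onion in expected time $T+O(\Phi)$. This applies to the schemes of Buchin, Löffler, Morin and Mulzer [7] for overlapping disks and fat regions.

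The space and query bounds of Theorem 1 also hold, with $N=O(n)$, for arbitrary disjoint compact convex regions. Such regions can be enclosed in convex polygons with disjoint interiors and $O(n)$ sides in total [11]. Triangulate a box respecting these polygons, and give each region the triangles inside its polygon. The preprocessing time then depends on how the regions are represented.

## 6. The lower bound

**Proof of Theorem 2.** We adapt the far-away anchor points used in [18]. Let $w=10n$. Centre the disks on the $x$-axis at
$$
\pm w,\ \pm w^2,\ \dots,\ \pm w^{\lfloor n/2\rfloor},
$$
and also at $0$ if $n$ is odd. Each sample point will have the same abscissa as the centre of its disk. We may choose the heights freely, because scaling them into $[-1,1]$ preserves the onion.

For $i<k$, the $i$th leftmost and the $i$th rightmost points are the *anchors* with label $i$. Give them height $-(k-i)$. There remain $m=n-2(k-1)$ *middle* points.

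Put $g_i=h_i-2$ for $i<k$, and $g_k=h_k$. Label the middle points arbitrarily so that label $i$ occurs $g_i$ times. A middle point with abscissa $x$ and label $i$ gets height $(k-i)-\varepsilon x^2$, where $\varepsilon>0$ is sufficiently small.

We claim that the points with label $i$ form $L_i$.

First, they are in convex position. The middle ones lie on a concave parabola, with mutual slopes tending to $0$ as $\varepsilon\to0$. For $i<k$, the slopes from the left anchor to them stay positive and bounded away from $0$. The slopes from them to the right anchor stay negative and bounded away from $0$.

Second, the polygons are nested. Let $i<k$, put $d=k-i$, and let $\pm a$ be the abscissae of the anchors with label $i$. Consider the triangle spanned by these anchors and any middle point with label $i$, first with $\varepsilon=0$. Its base has height $-d$. Its apex has height $d$ and abscissa in $[-a/w,a/w]$. Over this interval, its upper boundary has height at least
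$$
d-\frac{4d}{w-1}>d-\frac12 .
$$
Every point with a larger label satisfies $|x|\le a/w$ and $|y|\le d-1$, so it lies strictly inside the triangle. This persists for small $\varepsilon$, which proves the claim. A further small perturbation of the heights gives general position.

Different labellings give different outputs, all with layer sizes $h_1,\dots,h_k$. Their number is $M=m!/\prod_i g_i!$. Since $h_i/3\le g_i\le h_i$ and $m\ge n/3$,
$$
\log M\ \ge\ \sum_i g_i\log\frac m{g_i}-m\log e
\ \ge\ \frac13\sum_i h_i\log\frac n{3h_i}-2n
\ =\ \frac\Phi3-O(n).
$$

A bounded-degree decision tree that distinguishes these $M$ samples has average depth $\Omega(\log M)$ on them. Averaging over the random choices gives the same bound for a randomized algorithm on at least one sample. Writing the output takes $\Omega(n)$ time. Together, these two bounds give $\Omega(\Phi)$. ∎

The term $n\log\Delta$ in Corollary 12 is also necessary, even when $k=1$. Place disjoint clusters of $\Delta$ coincident unit disks in a row, and take the points on a flat convex arc. Permuting the points within the clusters gives $2^{\Omega(n\log\Delta)}$ different labelled outputs.
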